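\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\IK}{\operatorname{IK}}

\title[Trace moments and inverted Kloosterman sums]{Trace moments and distinctness of inverted Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of Kyselov's theorems on the distinctness and algebraic degrees of inverted Kloosterman sums, both over $\F_{p^2}$ in every dimension and over $\F_{p^r}$, $2\le r\le5$, in dimension two. Each sum determines certain moments of the trace modulo $p$, and we evaluate these moments with the multinomial theorem. No Gauss sums, Stickelberger congruence or $p$-adic fields are needed. The argument also covers the primes at the boundary of the original hypotheses.
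\end{abstract}
\maketitle

\section{Introduction}
Fix an odd prime $p$, a power $q=p^r$, and an integer $d\ge2$. Write $\zeta_p=e^{2\pi i/p}$, and let $\Tr$ be the trace from $\F_q$ to $\F_p$. For $b\in\F_q^\times$, put
\[
 X_b=\{x\in(\F_q^\times)^d:x_1\cdots x_d=b\},\qquad S(x)=x_1+\cdots+x_d.
\]
The inverted Kloosterman sum of dimension $d-1$ with parameter $b$ is
\begin{equation}\label{eq:def}
 \IK_{d-1}(q,b)=\sum_{x\in X_b,\ S(x)\ne0}\zeta_p^{\Tr(1/S(x))}.
\end{equation}
We denote its degree over $\Q$ by $\deg\IK_{d-1}(q,b)$. After estimating these sums in~\cite{LWfields}, Lin and Wan showed in~\cite{LWdegree} that the degree is $(p-1)/\gcd(d,p-1)$ when $q=p$, and raised the problem of larger fields. Kyselov~\cite{Kys} solved it in two families of cases by deciding when two sums coincide. Our purpose is to give a simpler proof of those results.

Let $\sigma_a$, for $a\in\F_p^\times$, be the automorphism of $\Q(\zeta_p)$ that sends $\zeta_p$ to $\zeta_p^a$. The changes of variables $x_i\mapsto x_i^p$ and $x_i\mapsto ax_i$ in~\eqref{eq:def} give
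\begin{equation}\label{eq:sym}
 \IK_{d-1}(q,b^p)=\IK_{d-1}(q,b),\qquad
 \sigma_a\IK_{d-1}(q,b)=\IK_{d-1}(q,a^{-d}b).
\end{equation}
So parameters that are conjugate over $\F_p$ have the same sum. The theorems below assert the converse. The first involves the integer
\[
 D_d=2(d+1)^d-\binom{2d}{d}^{\!2}.
\]

\begin{theorem}[Quadratic extensions; {\cite[Theorem 1.1]{Kys}}]\label{thm:quadratic}
Assume that $p\equiv1\pmod d$, $p>2d+1$ and $p\nmid D_d$, and let $b,c\in\F_{p^2}^\times$. Then $\IK_{d-1}(p^2,b)=\IK_{d-1}(p^2,c)$ if and only if $c\in\{b,b^p\}$, and
\[
 \deg\IK_{d-1}(p^2,b)=
 \begin{cases}
 (p-1)/d&\text{if }\Tr(b)\ne0,\\
 (p-1)/\gcd(2d,p-1)&\text{if }\Tr(b)=0.
 \end{cases}
\]
\end{theorem}
As $D_d\ne0$ (Lemma~\ref{lem:D}), only finitely many primes $p\equiv1\pmod d$ are left out for each $d$.

If $Z^m+\gamma_1Z^{m-1}+\cdots+\gamma_m$ is the minimal polynomial of $b\in\F_q^\times$ over $\F_p$, let $g_b$ be the greatest common divisor of the indices $k$ with $\gamma_k\ne0$.

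\begin{theorem}[Two-dimensional sums; {\cite[Theorem 1.2]{Kys}}]\label{thm:twodim}
Assume that $2\le r\le5$, $p\equiv1\pmod3$ and $p>3r+1$, and let $b,c\in\F_{p^r}^\times$. Then $\IK_2(p^r,b)=\IK_2(p^r,c)$ if and only if $c=b^{p^i}$ for some $0\le i<r$, and
\[
 \deg\IK_2(p^r,b)=\frac{p-1}{\gcd(3g_b,p-1)}.
\]
\end{theorem}

For classical Kloosterman sums, distinctness theorems are due to Fisher~\cite{Fisher} and Wan~\cite{Wan}, and Kononen, Rinta-aho and V\"a\"an\"anen~\cite{KRV} deduced degrees from them. The proof in~\cite{Kys} is $p$-adic, like Wan's. It expands~\eqref{eq:def} in Gauss sums, applies Stickelberger's congruence in a ramified extension of $\Q_p$, and sorts the terms by valuation through a study of cyclic carries. This leads to a product of truncated power series, whose logarithm contains the traces of the powers of $b^{-1}$.

We reach the same product by one computation in $\F_q$, Proposition~\ref{prop:moments}, which replaces the whole $p$-adic analysis. Its tools are classical. Passing from $\sum_an(a)\zeta_p^a$ to the moments $\sum_an(a)a^k$ amounts to Kummer's substitution of $e^T$ for $\zeta_p$. Summing a polynomial monomial by monomial is the method of the Chevalley--Warning theorem~\cite[Chapter~I]{Serre} and of the usual computation of Hasse invariants. The series $f$ below, the use of its logarithm with Newton's identities, and the passage from distinctness to degrees are taken from~\cite{Kys}; we prove everything that we use. As in~\cite{Kys}, four primes require a numerical check in Theorem~\ref{thm:twodim}. A second use of Newton's identities replaces the Vandermonde argument given there and halves the table of residues.

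The moments are evaluated in Section~\ref{sec:moments} and turned into a criterion for distinctness in Section~\ref{sec:traces}. Degrees are computed in Section~\ref{sec:degree}. Section~\ref{sec:main} deduces the two theorems, and Section~\ref{sec:consequences} extends them to $p=dr+1$.

\subsection*{Notation}
From now on $d$ divides $p-1$, and $h=(p-1)/d$. We abbreviate $\IK_{d-1}(q,b)$ to $\IK(b)$. ``Conjugate'' means conjugate over $\F_p$. We put $(u)_j=u(u+1)\cdots(u+j-1)$, $(u)_0=1$ and $0^0=1$. A rational number with denominator prime to $p$ is also regarded as an element of $\F_p$.

\section{Trace moments modulo \texorpdfstring{$p$}{p}}\label{sec:moments}
For $k\ge0$, define
\[
 M_k(b)=\sum_{x\in X_b,\ S(x)\ne0}\bigl(\Tr(1/S(x))\bigr)^k\in\F_p.
\]

\begin{lemma}\label{lem:moments}
If $\IK(b)=\IK(c)$, then $M_k(b)=M_k(c)$ for $0\le k\le p-2$.
\end{lemma}
\begin{proof}
For $a\in\F_p$, let $n_b(a)$ count the terms of~\eqref{eq:def} with $\Tr(1/S(x))=a$. Thus $\IK(b)=\sum_an_b(a)\zeta_p^a$ and $M_k(b)=\sum_an_b(a)a^k$. Since $\zeta_p$ has minimal polynomial $1+Z+\cdots+Z^{p-1}$, the difference $n_b(a)-n_c(a)$ does not depend on $a$. Finally, $\sum_{a\in\F_p}a^k=0$ for $0\le k\le p-2$.
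\end{proof}

The moments are expressed through the series
\[
 f(T)=\sum_{j\ge0}a_jT^j,\qquad a_j=\frac{(1/d)_j^d}{((dj)!)^2},
\]
whose coefficients are $p$-integral for $j\le h$.

\begin{proposition}[Moment formula]\label{prop:moments}
Let $\kappa=(p-1)!/(h!)^d\in\F_p^\times$. For $b\in\F_q^\times$, we have in $\F_q[T]/(T^h)$
\begin{equation}\label{eq:main}
 (-1)^{d-1}\sum_{j\ge0}^{h-1}\frac{M_{dj}(b)}{(dj)!}\,T^j=d+\kappa^rG_b(T),
 \quad\text{where}\quad
 G_b(T)=b^{(q-1)/d}\prod_{i=0}^{r-1}f(b^{-p^i}T).
\end{equation}
\end{proposition}
\begin{proof}
Let $k=dj$ with $0\le j<h$. For $s\in\F_q^\times$ we have $\Tr(1/s)=\sum_is^{-p^i}$ and $\prod_is^{(p-1)p^i}=s^{q-1}=1$, so the multinomial theorem gives
\begin{equation}\label{eq:expand}
 \frac{(\Tr(1/s))^k}{k!}=\sum_{k_0+\cdots+k_{r-1}=k}\ \prod_{i=0}^{r-1}\frac{s^{(p-1-k_i)p^i}}{k_i!}.
\end{equation}
The right side vanishes at $s=0$. Hence we obtain $M_k(b)/k!$ by putting $s=S(x)$ there and summing over \emph{all} $x\in X_b$. We must therefore sum over $X_b$ the polynomials
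\[
 Q(x)=\prod_{i=0}^{r-1}\bigl(x_1^{p^i}+\cdots+x_d^{p^i}\bigr)^{p-1-k_i}.
\]
For a single monomial, eliminating $x_d$ gives
\[
 \sum_{x\in X_b}x_1^{e_1}\cdots x_d^{e_d}
 =b^{e_d}\prod_{\ell=1}^{d-1}\sum_{y\in\F_q^\times}y^{e_\ell-e_d}
 =\begin{cases}
 (-1)^{d-1}b^{e_d}&\text{if }e_1\equiv\cdots\equiv e_d\pmod{q-1},\\
 0&\text{otherwise}.
 \end{cases}
\]
The degree of $Q$ is at most $q-1$, with equality only for $k=0$. So the only monomials that contribute are the powers of $x_1\cdots x_d$ and, when $k=0$, the monomials $x_1^{q-1},\ldots,x_d^{q-1}$. The latter have coefficient $1$ and together contribute $(-1)^{d-1}d$, which accounts for the summand $d$ in~\eqref{eq:main}.

Choose one monomial from each factor of $Q$. The $i$th factor gives $x_\ell$ an exponent $m_{\ell,i}\,p^i$ with $0\le m_{\ell,i}<p$, so the $m_{\ell,i}$ are the base-$p$ digits of the total exponent of $x_\ell$. The product is thus a power of $x_1\cdots x_d$ exactly when $m_{1,i}=\cdots=m_{d,i}$ for every $i$. Since $\sum_\ell m_{\ell,i}=dh-k_i$, this means that $k_i=dj_i$ for an integer $j_i$ and $m_{\ell,i}=h-j_i$. The contribution of these monomials to $(-1)^{d-1}M_{dj}(b)/(dj)!$ is therefore
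\begin{equation}\label{eq:diag}
 \sum_{j_0+\cdots+j_{r-1}=j}\ \prod_{i=0}^{r-1}
 \frac{(p-1-dj_i)!}{(dj_i)!\,((h-j_i)!)^d}\;b^{(h-j_i)p^i}.
\end{equation}
In $\F_p$ we have $h=-1/d$, and for $0\le n\le h$,
\[
 \frac{(p-1)!}{(p-1-dn)!}=(-1)^{dn}(dn)!,\qquad
 \frac{h!}{(h-n)!}=(-1)^n(1/d)_n.
\]
Hence the fraction in~\eqref{eq:diag} is $\kappa a_{j_i}$. As $\sum_ihp^i=(q-1)/d$, the sum~\eqref{eq:diag} is the coefficient of $T^j$ in $\kappa^rG_b(T)$.
\end{proof}

\section{Power traces and distinctness}\label{sec:traces}
The coefficient $a_1=d^{-d}(d!)^{-2}$ is nonzero modulo $p$. Put $u_j=a_j/a_1^j$, and define rational numbers $\mu_j$ by $Tf'(T)/f(T)=\sum_{j\ge1}\mu_j(a_1T)^j$. Multiplying by $f(T)$, we find
\begin{equation}\label{eq:rec}
 \mu_j=ju_j-\sum_{i=1}^{j-1}u_i\mu_{j-i}.
\end{equation}
In particular $\mu_1=1$, and $\mu_j$ is $p$-integral for $j\le h$.

\begin{proposition}[Power traces]\label{prop:traces}
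If $\IK(b)=\IK(c)$, then $\mu_j\Tr(b^{-j})=\mu_j\Tr(c^{-j})$ for $1\le j<h$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:moments} and Proposition~\ref{prop:moments}, $G_b$ and $G_c$ are the same unit of $\F_q[T]/(T^h)$. The derivation $T\,\frac{\mathrm d}{\mathrm dT}$ acts on this ring, so $TG_b'/G_b=TG_c'/G_c$. The coefficient of $T^j$ in $TG_b'/G_b$ is $\mu_ja_1^j\sum_ib^{-jp^i}=\mu_ja_1^j\Tr(b^{-j})$.
\end{proof}

By Newton's identities, a multiset of $n<p$ elements of $\overline{\F}_p$ is determined by its first $n$ power sums. The next lemma uses this fact twice, the second time to allow for one missing trace.

\begin{lemma}[Power sums]\label{lem:powers}
Two elements $x,y\in\F_q$ are conjugate in each of the following cases:
\begin{enumerate}
\item $p>r$, and $\Tr(x^j)=\Tr(y^j)$ for $1\le j\le r$;
\item $r\le5$, $p>10$, and $\Tr(x^j)=\Tr(y^j)$ for all $1\le j\le10$ with $j\ne k$, where
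\begin{equation}\label{eq:k}
 k=3,\qquad\text{or}\quad k=4\text{ and }p\equiv3\ (\mathrm{mod}\ 4),\qquad\text{or}\quad k=5\text{ and }p\not\equiv1\ (\mathrm{mod}\ 5).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The multisets $A=\{x^{p^i}:0\le i<r\}$ and $B=\{y^{p^i}:0\le i<r\}$ have power sums $\Tr(x^j)$ and $\Tr(y^j)$. In case~(1), Newton's identities give $A=B$.

In case~(2), put $\varepsilon=(\Tr(x^k)-\Tr(y^k))/(2k)\in\F_p$. By~(1), it suffices to show that $\varepsilon=0$. Suppose not, and let $R_\pm$ be the set of the $k$ solutions of $z^k=\pm\varepsilon$ in $\overline{\F}_p$. The $j$th power sum of $R_\pm$ is $k(\pm\varepsilon)^{j/k}$ if $k\mid j$, and $0$ otherwise. Since $r+k\le10$ and $r+k<3k$, the multisets $A\sqcup R_-$ and $B\sqcup R_+$ have the same first $r+k$ power sums. Each has $r+k$ elements, so
\[
 A\sqcup R_-=B\sqcup R_+.
\]
If $k=3$, the ninth power sums now give $6\varepsilon^3=0$, a contradiction. If $k=4$ or $5$, note that $R_+$ and $R_-$ are disjoint, so $R_+\subset A$ and $R_-\subset B$. The elements of each $R_\pm$ are then conjugate to one another, and so none of them lies in $\F_p$. But for $k=5$ and $p\not\equiv1\pmod5$, the element $\varepsilon$ is a fifth power in $\F_p$. For $k=4$ and $p\equiv3\pmod4$, one of $\pm\varepsilon$ is a square in $\F_p$, and every square is a fourth power. Either way we have a contradiction.
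\end{proof}

\begin{theorem}[Criterion for distinctness]\label{thm:criterion}
Assume one of the following:
\begin{enumerate}
\item $r<h$, and $\mu_j\not\equiv0\pmod p$ for $1\le j\le r$;
\item $r\le5$, $h>10$, and $\mu_j\not\equiv0\pmod p$ for all $1\le j\le10$ with $j\ne k$, where $k$ satisfies~\eqref{eq:k}.
\end{enumerate}
Then $\IK(b)=\IK(c)$ if and only if $b$ and $c$ are conjugate.
\end{theorem}
\begin{proof}
If the sums are equal, Proposition~\ref{prop:traces} shows that Lemma~\ref{lem:powers} applies to $x=b^{-1}$ and $y=c^{-1}$. The other implication is in~\eqref{eq:sym}.
\end{proof}

\section{Galois stabilizers and algebraic degrees}\label{sec:degree}
For completeness we include the short argument of~\cite[Proposition 5.1]{Kys}; see also~\cite{KRV}.

\begin{proposition}\label{prop:degree}
If the conclusion of Theorem~\ref{thm:criterion} holds for all $b,c\in\F_q^\times$, then
\[
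 \deg\IK(b)=\frac{p-1}{\gcd(dg_b,p-1)}\qquad(b\in\F_q^\times).
\]
\end{proposition}
\begin{proof}
By~\eqref{eq:sym}, $\sigma_a\IK(b)=\IK(b)$ exactly when $a^{-d}b$ and $b$ have the same minimal polynomial. Replacing $b$ by $a^{-d}b$ multiplies the coefficient $\gamma_k$ by $a^{-dk}$. So the condition is that $a^{dk}=1$ whenever $\gamma_k\ne0$, that is, $a^{dg_b}=1$. This equation has $\gcd(dg_b,p-1)$ solutions in $\F_p^\times$, and the Galois orbit of $\IK(b)$ has the stated size.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}
\subsection{Quadratic extensions}
The following lemma is needed only for the comment after Theorem~\ref{thm:quadratic}.

\begin{lemma}\label{lem:D}
We have $D_d\ne0$ for all $d\ge2$.
\end{lemma}
\begin{proof}
For even $d$, the number $2(d+1)^d$ is not a square. For odd $d$, Bertrand's postulate gives a prime $\ell$ with $d<\ell<2d$, and $\ell>d+1$ by parity. This prime divides $\binom{2d}{d}$ but not $2(d+1)^d$.
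\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
We have $h>2$, $\mu_1=1$ and $u_2=(d+1)^d/\binom{2d}{d}^2$, so
\[
 \mu_2=2u_2-1=D_d\Big/\binom{2d}{d}^{\!2}\not\equiv0\pmod p.
\]
Thus Theorem~\ref{thm:criterion}(1) applies with $r=2$. If $b\in\F_p^\times$, then $\Tr(b)=2b\ne0$ and $g_b=1$. Otherwise $b$ has degree two and $\gamma_1=-\Tr(b)$. In all cases $g_b=1$ when $\Tr(b)\ne0$, and $g_b=2$ when $\Tr(b)=0$. The degrees are now given by Proposition~\ref{prop:degree}.
\end{proof}

\subsection{Two-dimensional sums}
\begin{proof}[Proof of Theorem~\ref{thm:twodim}]
By Proposition~\ref{prop:degree}, it is enough to check that Theorem~\ref{thm:criterion} applies. For $d=3$ we have $a_1=1/972$, and
\begin{equation}\label{eq:u}
 u_0=1,\qquad u_j=\frac{4(3j-2)}{j^2(3j-1)^2}\,u_{j-1}.
\end{equation}
Then~\eqref{eq:rec} gives, with the numerators factored into primes,
\begin{equation}\label{eq:mu}
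 \mu_1=1,\quad \mu_2=-\frac{17}{25},\quad \mu_3=\frac{163}{300},\quad
 \mu_4=-\frac{200407}{453750},\quad \mu_5=\frac{23\cdot103\cdot193}{1270500}.
\end{equation}
The hypothesis $p>3r+1$ says that $r<h$, and $17\equiv23\equiv2\pmod3$. So condition~(1) of Theorem~\ref{thm:criterion} holds unless $p$ is $163$, $200407$, $103$ or $193$.

Each of these four primes has $h>10$ and divides exactly one numerator in~\eqref{eq:mu}, say that of $\mu_k$. Five more steps of~\eqref{eq:u} and~\eqref{eq:rec}, carried out modulo $p$, give:
\begin{center}
\begin{tabular}{rcrrrrr}
\toprule
$p$&$k$&$\mu_6$&$\mu_7$&$\mu_8$&$\mu_9$&$\mu_{10}$\\
\midrule
$163$&$3$&$99$&$33$&$101$&$130$&$123$\\
$200407$&$4$&$10528$&$188515$&$135017$&$76696$&$107338$\\
$103$&$5$&$65$&$97$&$78$&$26$&$7$\\
$193$&$5$&$98$&$139$&$115$&$77$&$31$\\
\bottomrule
\end{tabular}
\end{center}
No entry is zero. Since $200407\equiv3\pmod4$ and $103\equiv193\equiv3\pmod5$, every row satisfies~\eqref{eq:k}. Hence condition~(2) holds for these primes.
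\end{proof}

\begin{remark}
In the notation of~\cite{Kys}, $\mu_j=j\cdot972^j\lambda_j(3)$ when $d=3$. Under this conversion, the table above agrees with the corresponding entries of the table given there.
\end{remark}

\section{Consequences}\label{sec:consequences}
Using one more moment, we can weaken the hypotheses slightly.

\begin{corollary}
Theorem~\ref{thm:quadratic} remains true for $p=2d+1$, and Theorem~\ref{thm:twodim} remains true for $p=3r+1$.
\end{corollary}
\begin{proof}
Let $r\ge2$. For $k=p-1$, the $k_i$ in~\eqref{eq:expand} cannot all equal $p-1$, so the right side still vanishes at $s=0$. The proof of Proposition~\ref{prop:moments} then goes through for $j=h$. Thus~\eqref{eq:main} holds modulo $T^{h+1}$, with the sum extended to $j=h$.

Suppose that $\IK(b)=\IK(c)$. From $G_b(0)=G_c(0)$ we get $b^{(q-1)/d}=c^{(q-1)/d}$, so $c=t^db$ for some $t\in\F_q^\times$. The bijection $x\mapsto tx$ shows that the two sums have equally many terms. The constant $n_b(a)-n_c(a)$ in the proof of Lemma~\ref{lem:moments} is therefore zero, and $M_{p-1}(b)=M_{p-1}(c)$. Consequently Proposition~\ref{prop:traces} holds for $j=h$ as well, and Theorem~\ref{thm:criterion}(1) needs only $r\le h$. The proofs in Section~\ref{sec:main} now apply with $h=r$.
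\end{proof}

\end{document}
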